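\documentclass[aps,prd,onecolumn,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\result}[1]{\medskip\noindent$\bullet$ {\sf RESULT #1}:\ }
\begin{document}
\title{q-Oscillators Thermalize at Every Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean emission and absorption rates of a free q-oscillator in a black-body cavity diverge at a critical frequency $\omega_c$. This has been read as a bound on the size or temperature of the cavity. We show that the kinetics imposes no such bound. For any deformation, and any spectrum with a finite partition function, the master equation behind Einstein's argument has exactly one density-matrix solution from each initial state. That solution tends to the Gibbs state, which for free modes is Planck's. Below $\omega_c$ the usual Lindblad construction loses all its probability, and the true evolution cannot be obtained by that construction from any choice of jump operators. For the exponentially deformed oscillator we find every decay rate in closed form. The smallest has a corner precisely at $\omega_c$, where the slowest mode changes from a coherence to a population.
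\end{abstract}

\maketitle

\section{Introduction}

Deformed oscillators are a common model of nonlinear cavity modes. Their effect on the black-body spectrum was clarified by Vokos and Zachos \cite{VZ}, and by the earlier authors credited there. With the thermal averages taken properly, Einstein's balance of emission against absorption \cite{einstein} returns Planck's law for free modes, whatever the value of $q$. However, the two averages are finite only above a critical frequency $\omega_c$. At and below it the balance reads $\infty=\infty$, and \cite{VZ} proposed to interpret this as a largest cavity, or a highest temperature, for which the description is adequate.

Later work gave the balance a dynamical form \cite{mancini,ISS}. Isar, Sandulescu and Scheid \cite{ISS} wrote the Lindblad equation of a free deformed mode. They found the Boltzmann weights as a stationary solution of its population recursion, and treated the time dependence for small deformation at zero temperature. Fagnola, Ko and Yoo \cite{FKY} proved uniqueness of the invariant state, and computed the low-temperature spectral gap, for an oscillator with a deformed spectrum. In their model each transition has its own jump operator, so the coherences decouple, and no probability escapes. Becker, Rouz\'e and Salzmann \cite{BRS} constructed Gibbs-preserving semigroups in infinite dimensions under domain hypotheses. To our knowledge, it has not been decided whether the equation of a free q-mode determines an evolution below $\omega_c$, or what happens at $\omega_c$.

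We answer both questions. The equation has exactly one density-matrix solution, which is independent of cutoffs and tends to the Gibbs state. This holds for arbitrary matrix elements and any spectrum with a finite partition function, with no moment condition on the initial state (Result A). For free modes, $\omega_c$ is the point below which the evolution ceases to be of standard Lindblad type (Result B). Whenever $\omega_c>0$, the convergence is exponential and uniform over all initial states, at every frequency (Result C). For the oscillator $bb^\dagger-q^2b^\dagger b=1$, $q>1$, we obtain the whole relaxation spectrum, whose gap is non-analytic exactly at $\omega_c$ (Result D).

The populations alone form a birth-and-death chain, and for them the corresponding facts are classical: the explosion criterion and the reflecting boundary at infinity \cite{feller,anderson}, the criterion for uniform ergodicity \cite{chen}, and the solvable little $q$-Jacobi chain \cite{sasaki}. The new content lies in the coherences. The main step is to show that none of them can survive a passage through infinite occupation number, however the rates are chosen.

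\section{Brief review of deformed modes and their kinetics}

The three customary q-oscillators \cite{AC,mac,bied,VZ} have annihilation operators $|n\rangle\mapsto\sqrt{[n]}\,|n-1\rangle$, where, for real $q>0$,
\begin{equation}
[n]_b=\frac{q^{2n}-1}{q^2-1},\qquad
[n]_\alpha=\frac{1-q^{-2n}}{1-q^{-2}},\qquad
[n]_a=\frac{q^n-q^{-n}}{q-q^{-1}} .
\end{equation}
We measure energies in units of $kT$ and write $z=e^{-\omega}$, with $\omega>0$. Call the oscillator {\em growing} if $[n]e^{-n\omega_c}$ has a positive finite limit for some $\omega_c>0$. This is the case for type $b$ with $q>1$ and type $\alpha$ with $q<1$, where $\omega_c=2|\ln q|$, and for type $a$ with $q\neq1$, where $\omega_c=|\ln q|$. The mean absorption rate $\langle[N]\rangle=(1-z)\sum_n z^n[n]$ is then finite only for $\omega>\omega_c$.

We treat a more general mode. Let the transition $n\to n-1$ have an arbitrary rate $f_n>0$, and let the levels have arbitrary energies $E_n$ with $Z=\sum_ne^{-E_n}<\infty$. The thermal wall fixes the rate $g_n$ of the reverse transition:
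\begin{equation}
\pi_n=e^{-E_n}/Z,\qquad g_n=f_n\,\pi_n/\pi_{n-1},\qquad f_0=g_0=0 . \label{db}
\end{equation}
Put $B_-=\sum\sqrt{f_n}\,\kb{n-1}{n}$, $B_+=\sum\sqrt{g_n}\,\kb{n}{n-1}$ and $H=\sum h_n\kb nn$. The $h_n$ are any real numbers, so level shifts are allowed. The master equation is
\begin{equation}
\dot\rho={\cal L}\rho\equiv-i[H,\rho]+\sum_\pm\Bigl(B_\pm\rho B_\pm^\dagger-\tfrac12\{B_\pm^\dagger B_\pm,\rho\}\Bigr).
\end{equation}
With $d_n=f_n+g_{n+1}$, its entries read
\begin{equation}
\dot\rho_{mn}=\sqrt{f_{m+1}f_{n+1}}\;\rho_{m+1,n+1}+\sqrt{g_mg_n}\;\rho_{m-1,n-1}
-\Bigl[\tfrac12(d_m+d_n)+i(h_m-h_n)\Bigr]\rho_{mn}. \label{me}
\end{equation}
By a {\em solution} we mean a family of density matrices $\rho(t)$, $t\ge0$, whose entries are continuously differentiable and obey (\ref{me}). Nothing else is assumed. The Gibbs state $\pi=\sum\pi_n\kb nn$ is a constant solution.

A {\em free mode} has $f_n=[n]$, $E_n=n\omega$, $g_n=z[n]$ and $h_n\propto n$. This is the thermal equation of \cite{ISS}, with time in units of the wall's absorption coefficient. Formally $d\langle N\rangle/dt=z\langle[N+1]\rangle-\langle[N]\rangle$, whose vanishing is the balance of \cite{VZ}.

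As for the ordinary oscillator \cite{BE,CFL}, each diagonal of $\rho$ evolves separately. Fix $k\ge0$, and write $\rho_{n,n+k}=w_nu_n$, with
\begin{gather}
w_n=\sqrt{\pi_n\pi_{n+k}},\qquad
c_n=w_n\sqrt{f_nf_{n+k}}=w_{n-1}\sqrt{g_ng_{n+k}},\qquad c_0=0, \label{wc}\\
V_n=\tfrac12w_n\Bigl[\bigl(\sqrt{f_{n+k}}-\sqrt{f_n}\bigr)^2+\bigl(\sqrt{g_{n+k+1}}-\sqrt{g_{n+1}}\bigr)^2\Bigr]. \label{V}
\end{gather}
Since $\frac12w_n(d_n+d_{n+k})=c_n+c_{n+1}+V_n$, eq.~(\ref{me}) becomes $\dot u_n=(L_ku)_n-i(h_n-h_{n+k})u_n$, where
\begin{equation}
w_n(L_ku)_n=c_{n+1}(u_{n+1}-u_n)-c_n(u_n-u_{n-1})-V_nu_n . \label{Lk}
\end{equation}
For the populations, $k=0$, one has $c_n=\pi_nf_n$ and $V_n=0$. For every $k$, $\sum_nw_n\le1$.

\section{Naive solution: the mode runs away}

The standard way to solve (\ref{me}) is to sum over histories with finitely many jumps. Let
\begin{equation}
{\cal J}\rho=\sum_\pm B_\pm\rho B_\pm^\dagger,\qquad
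{\cal E}_t\rho=e^{tK}\rho\,e^{tK^\dagger},\qquad
K=-\sum_n\bigl(\tfrac12d_n+ih_n\bigr)\kb nn .
\end{equation}
Both maps act entrywise on arbitrary infinite matrices and preserve positivity. Equation (\ref{me}) is equivalent to $\rho(t)={\cal E}_t\rho(0)+\int_0^t{\cal E}_{t-t'}{\cal J}\rho(t')\,dt'$. Iteration produces the series
\begin{equation}
S_t=\sum_{\ell\ge0}S_t^{(\ell)},\qquad S_t^{(0)}={\cal E}_t,\qquad
S_t^{(\ell+1)}=\int_0^t{\cal E}_{t-t'}{\cal J}S^{(\ell)}_{t'}\,dt' . \label{dyson}
\end{equation}
This is Davies' minimal semigroup \cite{davies,CF,SHW}. It is strongly continuous on the trace class, completely positive, and does not increase the trace. The entries of $S_t\rho$ obey (\ref{me}), since each entry of ${\cal J}X$ involves only two entries of $X$. For any solution, each finite iteration leaves a positive remainder, so
\begin{equation}
\Delta(t)\equiv\rho(t)-S_t\rho(0)\ \ge\ 0 . \label{Delta}
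\end{equation}

Whether $S_t\rho$ is itself a solution depends on the sums
\begin{equation}
R_n=\sum_{j>n}\frac1{\pi_jf_j}.
\end{equation}
For a free mode, $R_0=(1-z)^{-1}\sum_{j\ge1} e^{j\omega}/[j]$. This is finite exactly when the oscillator is growing and $\omega<\omega_c$.

Suppose $R_0<\infty$, fix $m$, and let $X=\sum_n\pi_nR_{\max(m,n)}\kb nn$. By (\ref{Lk}), ${\cal L}X=-\kb mm$. Equivalently, $X=\int_0^\infty{\cal E}_t\,(\kb mm+{\cal J}X)\,dt$, and iterating gives $\int_0^\infty S_t(\kb mm)\,dt\le X$. The populations of $S_t\rho$ depend only on those of $\rho$. Hence, for every state,
\begin{equation}
\int_0^\infty(S_t\rho)_{nn}\,dt\le\pi_nR_n,\qquad\hbox{and so}\qquad \Tr S_t\rho\le R_0/t . \label{leak}
\end{equation}
The second bound follows by summing over $n$, because the trace is non-increasing in $t$.

\head{An apparent contradiction.} Below $\omega_c$, then, the standard construction empties every state, including the Planck state, although that state solves (\ref{me}). The mode makes infinitely many jumps in a finite time and reaches $n=\infty$. Reinserting the lost probability into a chosen state \cite{holevo,SHW} would add a source term to (\ref{me}), so it must come back from $n=\infty$ instead. It might do so carrying any coherences, each diagonal needing a boundary condition of its own. If so, the equation would have no predictive power below $\omega_c$, and the bound on the cavity would be real.

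\section{No coherence returns from infinity: each mode has one evolution, ending in the Gibbs state}

Let $\chi_m$ project on the levels $n<m$. For a state $\sigma$, the Cauchy--Schwarz inequality gives
\begin{equation}
\|\sigma-\chi_m\sigma\chi_m\|_1\le\|(1-\chi_m)\sigma\|_1+\|\chi_m\sigma(1-\chi_m)\|_1\le2\Bigl(\sum_{n\ge m}\sigma_{nn}\Bigr)^{1/2}. \label{tail}
\end{equation}

\head{Cutoffs.} A cutoff sequence replaces $f,h$ by finitely supported sequences $f^M\ge0$, $h^M$, which converge termwise to $f,h$ as $M\to\infty$. We keep $\pi$ and define $g^M$ by (\ref{db}). Truncating the Fock space is an example. Each cutoff generator is bounded, and yields a completely positive, trace-preserving semigroup $T^M_t$ with $T_t^M\pi=\pi$.

Call a state {\em tame} if $\rho\le C\pi$ for some $C$. The tame states include all those with finitely many nonzero entries, so they are dense. For tame $\rho$ we have $T^M_t\rho\le C\pi$, and each entry has a time derivative bounded uniformly in $M$ and $t$. By Arzel\`a--Ascoli, every subsequence has a further one along which all entries converge, locally uniformly in $t$. By (\ref{tail}) the convergence holds in trace norm. The limit is a solution with $\rho(t)\le C\pi$.

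\head{The excess over the naive solution.} Take any solution, fix $s>0$, and let a hat denote the Laplace transform $\int_0^\infty e^{-st}(\cdot)\,dt$. The excess (\ref{Delta}) obeys (\ref{me}) and vanishes at $t=0$. Thus
\begin{equation}
\hat\Delta\ge0,\qquad s\hat\Delta={\cal L}\hat\Delta .
\end{equation}
On each diagonal this is a three-term recursion, whose solution is fixed by its first entry.

For $k=0$, let $\psi$ solve $s\psi=L_0\psi$ with $\psi_0=1$, so that $\hat\Delta_{nn}=C_s\pi_n\psi_n$ with $C_s\ge0$. Summing (\ref{Lk}),
\begin{equation}
\pi_nf_n(\psi_n-\psi_{n-1})=s\sum_{m<n}\pi_m\psi_m .
\end{equation}
So $\psi$ increases, and the right side lies between $s\pi_0$ and $s\psi_{n-1}$. Therefore $\psi_\infty=\lim\psi_n$ is finite if and only if $R_0<\infty$. The other diagonals behave differently.

\head{Lemma.} {\em For $k\ge1$ and $s\ge0$, the recursion $su_n=(L_ku)_n-i(h_n-h_{n+k})u_n$ has no bounded solution other than zero.}

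\smallskip\noindent{\em Proof.} Suppose it has one. Then $u_0\ne0$, so we may take $u_0=1$. Put $v_n=|u_n|$. Collecting the terms in $u_n$ and taking moduli gives
\begin{equation}
(c_n+c_{n+1}+V_n)\,v_n\le c_{n+1}v_{n+1}+c_nv_{n-1}.
\end{equation}
Summing, $c_n(v_n-v_{n-1})\ge\sum_{m<n}V_mv_m$. Hence $v$ is non-decreasing, $v_n\ge1$, and $v_n-v_{n-1}\ge c_n^{-1}\sum_{m<n}V_m$. Since $v$ is bounded,
\begin{equation}
\sum_{m\ge0}V_m\,r_m<\infty,\qquad\hbox{where}\qquad r_m=\sum_{n>m}\frac1{c_n}. \label{Vr}
\end{equation}
Now $V_0\ge w_0f_k/2>0$, so $r_0<\infty$ and $r_m\to0$. This forces the rates to grow. We show that they cannot grow enough without violating (\ref{Vr}).

Let $\epsilon_m=\ln(g_{m+k+1}/g_{m+1})$. The second square in (\ref{V}) gives
\begin{equation}
V_m\ge c_{m+1}\bigl[\cosh(\epsilon_m/2)-1\bigr]\ge c_{m+1}\,\epsilon_m^2/8 .
\end{equation}
Also $1/(c_{m+1}r_m)=1-r_{m+1}/r_m$, which is at most $1$ and at most $\ln(r_m/r_{m+1})$. By Cauchy--Schwarz and (\ref{Vr}),
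\begin{equation}
\Bigl(\sum_{m\le n}|\epsilon_m|\Bigr)^2\le\Bigl(\sum_m c_{m+1}r_m\epsilon_m^2\Bigr)\sum_{m\le n}\frac1{c_{m+1}r_m}\le C\bigl[1+\ln(r_0/r_n)\bigr].
\end{equation}
Telescoping in steps of $k$ shows that $\ln g_{n+1}$ and $\ln g_{n+k+1}$ are both at most $C'+\sum_{m\le n}|\epsilon_m|$, where $C'=\max_{1\le i\le k}\ln g_i$. On the other hand, $1/r_n\le c_{n+1}\le\sqrt{g_{n+1}g_{n+k+1}}$, by (\ref{wc}) and $w_n\le1$. Together,
\begin{equation}
\ln(1/r_n)\le C'+\sqrt{C\bigl[1+\ln(r_0/r_n)\bigr]} .
\end{equation}
This is impossible as $r_n\to0$. \hfill$\square$

\head{Uniqueness.} First let $R_0=\infty$. The tame solutions constructed above have $\hat\Delta\le C\pi/s$. Since $\psi$ is unbounded, $C_s=0$, and so $\Delta=0$. Thus $S_t$ preserves the trace of tame states, and by density of all states. For an arbitrary solution, $\Delta(t)$ is then positive and traceless, so it vanishes.

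Now let $R_0<\infty$. Positivity gives
\begin{equation}
|\hat\Delta_{n,n+k}|\le(\hat\Delta_{nn}\hat\Delta_{n+k,n+k})^{1/2}\le C_s\,\psi_\infty\,w_n .
\end{equation}
By the Lemma, $\hat\Delta$ is diagonal. The one remaining constant $C_s$ is fixed by $\Tr\hat\rho=1/s$:
\begin{equation}
\hat\rho=\hat S\rho(0)+\Bigl(\frac{\Tr\rho(0)}s-\Tr\hat S\rho(0)\Bigr)\frac{\Psi}{\Tr\Psi},\qquad
\Psi=\sum_n\pi_n\psi_n\kb nn . \label{res}
\end{equation}
This holds for every $s>0$, so it determines $\rho(t)$.

Uniqueness implies that, for tame $\rho$, the full sequence $T_t^M\rho$ converges. The $T_t^M$ are contractions, so the convergence extends to every state, in trace norm and locally uniformly in $t$. The limit $T_t\rho$ is a solution. The maps $T_t$ are completely positive, trace preserving and strongly continuous, and they preserve each diagonal. They form a semigroup, again by uniqueness.

\head{Approach to equilibrium.} Take $h=h^M=0$ at first, and let $P_t$ be the action of $T_t$ on the variables $u$ of the $k$th diagonal. Let $\ell^2(w)$ have the norm $\|u\|^2=\sum w_n|u_n|^2$. The matrix corresponding to $u$ has trace norm $\sum w_n|u_n|\le\|u\|$.

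By (\ref{Lk}), each cutoff operator $L^M_k$ is symmetric and non-positive in $\ell^2(w)$. It also has non-negative off-diagonal entries and non-positive row sums, so $e^{tL_k^M}$ contracts the supremum norm. Moreover $e^{tL^M_k}u\to P_tu$ termwise, hence weakly. So $P_t$ is a continuous semigroup of self-adjoint contractions of $\ell^2(w)$, which also contracts the supremum norm.

By the spectral theorem, $P_tu$ converges in $\ell^2(w)$ to a fixed vector $u^\infty$, and this obeys $L_ku^\infty=0$. If $u$ is finitely supported, $u^\infty$ is bounded. For $k\ge1$ it therefore vanishes, by the Lemma with $s=0$. For $k=0$ it is constant, and the constant is fixed by the trace.

Restoring $h$ does not affect the populations. On the other diagonals it only inserts phases in the integrands of the series (\ref{dyson}) for $T^M_t$. In the limit, the evolved $u$ is thus bounded termwise in modulus by $P_t|u|$, which tends to zero. Hence $T_t\rho\to\pi$ for states with finitely many nonzero entries, and by density for all states. We have proved:

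\result{A} {\em For any $f_n>0$, any real $h_n$, and any $E_n$ with $Z<\infty$, eq.~(\ref{me}) has exactly one solution $T_t\rho$ from each initial state $\rho$. The $T_t$ form a strongly continuous semigroup of completely positive, trace-preserving maps, which is the limit of every cutoff sequence, and $\|T_t\rho-\pi\|_1\to0$. In particular, a free q-mode tends to the Planck state at every $\omega>0$.}

\head{What does break down.} We use the following facts \cite{davies,CF,SHW}. Let $K'$ generate a contraction semigroup on the Hilbert space, and let operators $B'_i$ on its domain obey $\sum_i\|B_i'\phi\|^2\le-2\,{\rm Re}\langle\phi|K'\phi\rangle$. The associated minimal semigroup is called {\em standard}. Its generator is defined on every $\kb\phi\phi$ with $\phi$ in the domain of $K'$, and acts there by the Lindblad formula. Any other completely positive contraction semigroup whose generator does the same dominates it on positive operators. Following \cite{SHW}, we test for standardness by examining the pure states in the domain.

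Let $R_0<\infty$, and let $\varrho=\kb\phi\phi$ be in the domain of the generator of $T_t$. Then $\varrho=\hat T\sigma$ for a hermitian trace-class $\sigma$. By (\ref{res}), $\varrho=\hat S\sigma+\kappa\Psi$ for some real $\kappa$. Applying (\ref{leak}) to the positive and negative parts of $\sigma$ gives $|(\hat S\sigma)_{mn}|\le\|\sigma\|_1\sqrt{\pi_mR_m\pi_nR_n}$. As $R_n\to0$ and $\Psi$ is diagonal,
\begin{equation}
\frac{\varrho_{nn}}{\pi_n}\to\kappa\psi_\infty,\qquad \frac{\varrho_{n,n+1}}{\sqrt{\pi_n\pi_{n+1}}}\to0 .
\end{equation}
But a pure state has $|\varrho_{n,n+1}|^2=\varrho_{nn}\varrho_{n+1,n+1}$, so $\kappa=0$. Hence $\varrho=\hat S\sigma$ is also in the domain of the generator of $S_t$, and both generators map it to $s\varrho-\sigma$. If $T_t$ were standard, it would follow that $S_t\rho\ge T_t\rho$ for all states. This contradicts (\ref{leak}).

\result{B} {\em If $R_0=\infty$, then $T_t=S_t$. If $R_0<\infty$, then $T_t$ is given by (\ref{res}), differs from $S_t$ only in the populations, and is not standard for any choice of $K'$ and $B_i'$. For a free growing q-mode, the evolution is standard if and only if $\omega\ge\omega_c$.}

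\medskip
The non-standard generators of \cite{holevo,SHW} are built by adding a reinsertion term by hand. Here no term is added: non-standardness is forced by the thermal master equation itself.

\section{Exact relaxation rates: the critical frequency is a level crossing}

\head{Uniform relaxation.} For the general mode, put
\begin{equation}
\bar\pi_m=\sum_{n\ge m}\pi_n,\qquad
W_m=\sum_{j\ge1}\frac{\bar\pi_{\max(m,j)}}{\pi_jf_j},\qquad \Sigma=W_0 .
\end{equation}
Suppose $\Sigma<\infty$, so that $W_m\to0$. Because the trace is one, the tails $G_m=\sum_{n\ge m}\rho_{nn}$ of a solution obey the dual equation \cite{siegmund}
\begin{equation}
\dot G_m=(AG)_m\equiv g_m(G_{m-1}-G_m)-f_m(G_m-G_{m+1}),\qquad m\ge1 .
\end{equation}
One has $A\bar\pi=0$. Also, $A$ sends the sequence $m\mapsto\bar\pi_{\max(m,j)}$ to $-\pi_jf_j\delta_{mj}$, so $AW=-1$. Consequently $Y_m=t(G_m-\bar\pi_m)-W_m$ satisfies $\dot Y\le AY$. It is non-positive at $t=0$ and at $m=0$. Further, $Y_M\le tG_M\to0$ as $M\to\infty$, uniformly on bounded time intervals by Dini's theorem. The maximum principle on $0<m<M$ now gives $Y\le0$, that is,
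\begin{equation}
G_m(t)\le\bar\pi_m+W_m/t\qquad\hbox{for every initial state.} \label{G}
\end{equation}
By (\ref{tail}), each $T_t$ with $t>0$ is a norm limit of finite-rank maps, and hence compact. Let $\Pi X=\pi\Tr X$. Result A and compactness give $T_{t+1}-\Pi=(T_t-\Pi)T_1\to0$ in operator norm. The decay is exponential, since $(T_t-\Pi)^n=T_{nt}-\Pi$.

Conversely, suppose $\Sigma=\infty$, and let $\varphi_n=\sum_{n<m\le M}(\bar\pi_m-\bar\pi_{M+1})/(\pi_mf_m)$. This sequence vanishes for $n\ge M$, and (\ref{Lk}) gives $L_0\varphi\le1$. Thus $\sum_n\varphi_n\rho_{nn}$ grows at rate at most one. Starting from $|M\rangle$, we get $\rho_{00}(t)\le t/\varphi_0$. As $\varphi_0\to\infty$ with $M$, the convergence to $\pi$ is not uniform.

For a free mode, $W_m=(1-z)^{-1}\sum_j z^{\max(m-j,0)}/[j]$. If the oscillator is growing, then $\sum_mW_m<\infty$. In that case (\ref{G}) permits dominated convergence in $\langle N\rangle=\sum_{m\ge1}G_m$.

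\result{C} {\em The convergence $T_t\rho\to\pi$ is uniform over initial states if and only if $\Sigma<\infty$, and it is then exponential. This holds for every free growing q-mode at every $\omega>0$. For such a mode, $\langle N\rangle$ is finite at all $t>0$ and tends to $1/(e^\omega-1)$, even if it is infinite initially.}

\head{The spectrum.} Now take a free mode with
\begin{equation}
f_n=\frac{Q^n-1}{Q-1},\qquad Q=e^{\omega_c}>1 . \label{fQ}
\end{equation}
This covers the growing oscillators of types $b$ and $\alpha$. We pass to the rotating frame, in which $h=0$; distances to $\pi$ are unaffected. Then
\begin{equation}
(L_ku)_n=z\sqrt{f_{n+1}f_{n+k+1}}\;u_{n+1}+\sqrt{f_nf_{n+k}}\;u_{n-1}-\tfrac12(d_n+d_{n+k})u_n ,
\end{equation}
with $(Q-1)d_n=(1+zQ)Q^n-(1+z)$. Up to normalization this is an Al-Salam--Chihara recursion in base $Q>1$ \cite{AI}, but we solve it directly. Define
\begin{equation}
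\theta_0=\frac{\omega-\omega_c}2,\qquad
\cosh\theta_k=\cosh\frac{k\omega_c}2\,\cosh\theta_0,\quad \theta_k>0\quad(k\ge1). \label{theta}
\end{equation}
Note that $\theta_0$ keeps its sign. The numbers $\beta_\pm=\sqrt z\,Q^{(k+1)/2}e^{\pm\theta_k}$ satisfy $\beta_++\beta_-=\frac12(1+Q^k)(1+zQ)$. Substitute
\begin{equation}
u_n=e^{n(\theta_0-\theta_k)}\Bigl[\prod_{i=1}^k(1-Q^{-n-i})\Bigr]^{1/2}y(x),\qquad x=Q^{-n}. \label{ansatz}
\end{equation}
The square roots cancel, and $(Q-1)L_k$ acts on $y$ as
\begin{equation}
\frac{\beta_-(1-Q^{-k-1}x)\,y(x/Q)+\beta_+(1-x)\,y(Qx)-(\beta_++\beta_-)\,y(x)}{x}+(1+z)\,y(x).
\end{equation}
This sends $x^j$ to
\begin{equation}
\bigl[\beta_+(Q^j-1)+\beta_-(Q^{-j}-1)\bigr]x^{j-1}-(Q-1)\lambda_{kj}\,x^j , \label{tri}
\end{equation}
where $(Q-1)\lambda_{kj}=\beta_+Q^j+\beta_-Q^{-k-1-j}-1-z$. Equivalently,
\begin{equation}
\lambda_{kj}=\frac{2e^{-\omega/2}}{e^{\omega_c}-1}\left\{\cosh\Bigl[\theta_k+\Bigl(j+\frac{k+1}2\Bigr)\omega_c\Bigr]-\cosh\frac\omega2\right\},\qquad k,j\ge0 . \label{spec}
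\end{equation}
These numbers increase strictly in $j$ and in $k$, starting from $\lambda_{00}=0$. The action (\ref{tri}) is triangular, so for each $j$ there is a polynomial $y$ of degree $j$ with $L_ku=-\lambda_{kj}u$. Each such $u$ is bounded, because $\theta_k\ge\theta_0$.

We must check that these formal eigenvectors belong to the actual evolution. The difference $D(t)=P_tu-e^{-\lambda_{kj}t}u$ is bounded, solves $\dot D=L_kD$, and vanishes at $t=0$. So $s\hat D=L_k\hat D$, with $\hat D$ bounded. For $k\ge1$ the Lemma gives $\hat D=0$. For $k=0$, $\hat D$ is a multiple of $\psi$. In this case $c_n(u_n-u_{n-1})=O(z^n)$, so summing (\ref{Lk}) gives $\lambda_{0j}\sum\pi_nu_n=0$. Then $\sum\pi_nD_n=0$, and the multiple is zero.

The eigenvectors are complete. Indeed, (\ref{ansatz}) identifies $\ell^2(w)$ with the $L^2$ space of a finite measure on $[0,1]$, in which polynomials are dense. The corresponding matrices, for all $k$, together with their adjoints, therefore span a dense subspace of the trace class.

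Since $T_t$ is compact, its Riesz projection at any nonzero spectral point has finite rank. This projection fixes those of our eigenmatrices that belong to the point, and annihilates the others. By density, its range is spanned by the former. So there is no further nonzero spectrum, and there are no Jordan blocks. Let $\gamma$ be the smallest nonzero $\lambda_{kj}$, and $\Pi_1$ its projection. The spectral radius formula gives $T_t=\Pi+e^{-\gamma t}\Pi_1+o(e^{-\gamma t})$ in operator norm.

By monotonicity, $\gamma$ is either the population rate $\lambda_{01}$ or the coherence rate $\lambda_{10}$. Their arguments in (\ref{spec}) are $\omega/2+\omega_c$ and $\theta_1+\omega_c$, respectively. From (\ref{theta}),
\begin{equation}
\cosh\theta_1-\cosh\frac\omega2=\frac12\Bigl[\cosh\Bigl(\frac\omega2-\omega_c\Bigr)-\cosh\frac\omega2\Bigr],
\end{equation}
which has the sign of $\omega_c-\omega$. The two rates thus cross once, at $\omega=\omega_c$. There $\theta_1=\omega_c/2$ and $d\theta_1/d\omega=0$, so their slopes differ by $Q^{-1/2}\sinh(3\omega_c/2)/(Q-1)$.

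\result{D} {\em For the oscillator (\ref{fQ}), in the rotating frame and at every $\omega>0$, the nonzero spectrum of $T_t$ ($t>0$) on the trace class consists exactly of the numbers $e^{-\lambda_{kj}t}$ of (\ref{spec}). The quantity $e^{\gamma t}\sup_\rho\|T_t\rho-\pi\|_1$ has a finite positive limit as $t\to\infty$, where
\begin{equation}
\gamma=\begin{cases}
1-e^{-\omega-\omega_c}, & \omega\le\omega_c\quad\hbox{(a population)},\\[2mm]
\dfrac{2e^{-\omega/2}}{e^{\omega_c}-1}\Bigl[\cosh(\theta_1+\omega_c)-\cosh\dfrac\omega2\Bigr], & \omega\ge\omega_c\quad\hbox{(a coherence)}.
\end{cases}
\end{equation}
The gap $\gamma$ is continuous and positive. As $\omega$ increases through $\omega_c$, its slope drops by $\frac12(1+Q^{-1}+Q^{-2})$.}

\medskip
Formula (\ref{spec}) passes three checks. For $k=0$ it gives $\lambda_{0j}=[j](1-zQ^{-j})$, the spectrum of the little $q$-Jacobi chain \cite{sasaki}. As $z\to0$ it gives $\frac12([j]+[j+k])$, the diagonal of the then triangular equation (\ref{me}). As $Q\to1$ it gives $(1-z)(j+k/2)$, the spectrum of the ordinary damped oscillator \cite{BE}, whose slowest mode is always a coherence.

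The eigenvector with $k=0$, $j=1$ supplies a finite replacement for the divergent balance. By (\ref{tri}) and the symmetry of $P_t$,
\begin{equation}
\frac d{dt}\langle Q^{-N}\rangle=(1-z)-\Bigl(1-\frac zQ\Bigr)\langle Q^{-N}\rangle .
\end{equation}
This holds for every initial state and every frequency, and its fixed point is the Planck average. So the equilibrium spectrum does not reveal the deformation, as \cite{VZ} stressed, but the relaxation rate does. Its corner lies at $\hbar\omega_{\rm phys}=2kT|\ln q|$.

We have taken the kinetic equation as given, one mode at a time, as Einstein's method does. We have not derived it from a microscopic wall, and a particular wall may have limits of its own. Results A--C also cover interacting spectra in (\ref{me}), whose equilibrium depends on $q$ exactly insofar as the weights $e^{-E_n}/Z$ do. For the symmetric oscillator, type $a$, we have established Planck's law, the threshold $|\ln q|$ and uniform exponential relaxation. We have no closed form for its decay rates, and do not know whether its gap has a corner at $\omega_c$.

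\end{document}
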